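\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rph}{r_{\rm ph}}
\newcommand{\Rsh}{R_{\rm sh}}
\newcommand{\RN}{{\rm RN}}

\begin{document}
\title{Size inequalities and minimal shadows of black holes under nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the horizon, photon sphere and shadow of a static spherical black hole (BH) constrain one another when light follows the effective metrics of nonlinear electrodynamics (NLED). Feng and Cui found numerically that the NLED-Bardeen BH violates the chain $3r_+/2\le\rph\le\Rsh/\sqrt3\le3M$. We replace this example by general analytic results. First, we derive a criterion for the complete chain. It shows that the reported violation depends on the conformal frame: in terms of spacetime areal radii, the NLED-Bardeen BH obeys the whole chain at every charge. Second, for causal NLED with a Maxwell limit, we prove that the only relations among the four lengths are $r_+<2M$ and $\Rsh^2>\rph^3/(\rph-r_+)$, so that each link can fail. Third, we determine the smallest shadow at fixed mass $M$ and charge $Q$. For $Q^2\le9M^2/8$ it is given by the Reissner--Nordstr\"om formula, in every causal theory and for both polarizations. Above this threshold one polarization can cast an arbitrarily small shadow, but in duality-invariant theories the other obeys $\Rsh>16Q^3/(3M\sqrt{16Q^2-15M^2})$. Every BH of a causal duality-invariant theory therefore casts a shadow whose radius exceeds $5/8$ of the Schwarzschild value. These lower bounds are all optimal.
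\end{abstract}

\maketitle

\section{Introduction}

The images of M87* and Sgr A* obtained by the Event Horizon Telescope \cite{EHT} have made the apparent size of a black hole (BH) a measurable quantity. It is therefore useful to know what this size implies about the mass and the horizon when no particular model is assumed.

For light moving on null geodesics of a static spherical spacetime, much is known. Hod bounded the photon sphere radius by $3M$ \cite{Hod13}, and Cveti\v{c}, Gibbons and Pope compared it with the shadow radius \cite{CGP}. L\"u and Lyu \cite{LuLyu} proposed the chain
\be
\label{chain}
\frac32 r_+\le \rph\le\frac{\Rsh}{\sqrt3}\le 3M ,
\ee
where $r_+$ and $\rph$ are the areal radii of the horizon and photon sphere, $\Rsh$ is the shadow radius and $M$ is the ADM mass. Yang and L\"u proved it under energy conditions \cite{YangLu}. More recent work has examined the lower bound $\Rsh\ge3\sqrt3\,r_+/2$ \cite{Hod26,FuSong} and the role of the individual energy conditions \cite{Vert,KGC}.

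These theorems do not describe light in nonlinear electrodynamics (NLED), where each polarization follows its own effective metric \cite{Boillat,Novello}. The resulting shadows have been computed for regular BHs \cite{SS,dePaula23,KW} and for birefringent models \cite{dePaula26}, and they can be larger than the geodesic shadow \cite{dePaula23}. In a separate development, the conditions for causal propagation in NLED were established \cite{SPL,RT24} and used to constrain energy conditions, horizons and extremality \cite{RTenergy,Abe,Hale,RT26}.

The closest earlier work is that of Feng and Cui \cite{FC}, who tested Eq.~\eqref{chain} in the effective geometry of the Bardeen BH. Their numerical curves show that the first link fails at large magnetic charge. This leaves open why it fails, which inequalities hold for NLED in general, and what should replace the chain. We answer these questions analytically, for arbitrary electric and magnetic charges. To our knowledge, the complete set of inequalities \eqref{complete}, the minimal shadow \eqref{Rmin} and the universal bounds \eqref{universal} have not been obtained before.

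Section II collects the properties of the background, and Section III derives the speeds of the two polarizations. Section IV gives a criterion for the chain, applies it to the Bardeen and Hayward BHs, and finds the inequalities that survive in causal theories. Section V determines the smallest shadow at fixed mass and charge. We conclude in Section VI.

\section{Spherically symmetric black holes in nonlinear electrodynamics}

We use Gaussian units with $G=c=1$ and the action $(16\pi)^{-1}\int\sqrt{-g}\,[\mathcal R+4\cL(S,P)]$, where $S=(\mathbf E^2-\mathbf B^2)/2$ and $P=\mathbf E\cdot\mathbf B$. Subscripts on $\cL$ and $W$ denote derivatives, and a prime denotes $d/dr$. For radial fields,
\be
D=\cL_E=\cL_SE+\cL_PB,\qquad H=-\cL_B=\cL_SB-\cL_PE,
\ee
and the field equations give $D=Q_e/r^2$ and $B=Q_m/r^2$. Let $Q=\sqrt{Q_e^2+Q_m^2}>0$ and $x=\sqrt{D^2+B^2}=Q/r^2$. At fixed $Q_e/Q_m$, the energy density defines a function $W(x)=ED-\cL=4\pi\rho$ with $W(0)=0$. The Einstein equations give \cite{RT26}
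\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}{r},\qquad m'=r^2W ,
\ee
with $m(\infty)=M$. Throughout, we assume that there is an event horizon: $f(r_+)=0$ for some $r_+>0$, and $f>0$ for $r>r_+$.

It is convenient to describe the source by the dimensionless function $y(r)=Q\,W_x(Q/r^2)$. Then
\be
\label{mprime}
m'(r)=2r^2\int_r^\infty\frac{y(t)}{t^3}\,dt,\qquad rm''=2(m'-y).
\ee
Defining $N=r-3m+rm'$, we also have
\be
\label{N}
\left(\frac{f}{r^2}\right)'=-\frac{2N}{r^4},\qquad N'=1-2y .
\ee
The Reissner--Nordstr\"om (RN) solution has $y=Q^2/r^2$ and $f_\RN=1-2M/r+Q^2/r^2$.

By a \emph{causal theory} we mean one with the following two properties. First, it has a Maxwell limit: $\cL$ is $C^2$ on a convex domain containing the zero field, is smooth away from that point, and satisfies $\cL=S+O(S^2+P^2)$. Second, neither polarization is superluminal in any background. The necessary and sufficient conditions for the latter \cite{SPL,RT24} are that $\cL_S>0$, that $\cL$ is convex in $(S,P)$, and that for parallel fields
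\be
\cL_{BB}=-\cL_S+B^2\cL_{SS}-2EB\cL_{SP}+E^2\cL_{PP}<0 .
\ee

We need three consequences. Convexity and $\cL_S>0$ give $\cL_{EE}>0$. Differentiating the Legendre transform $W$ at fixed $D/B$ therefore yields
\be
xW_x=ED+BH=\cL_S(E^2+B^2)>0,\qquad
x^2W_{xx}=\frac{(D-B\cL_{EB})^2}{\cL_{EE}}-B^2\cL_{BB}>0 .
\ee
The gradient of a convex function is monotone, so comparison with the zero field gives $S\cL_S+P\cL_P\ge S$. This reads $ED-BH\ge E^2-B^2$, and hence
\be
xW_x\le 2ED-E^2+B^2\le D^2+B^2=x^2 .
\ee
Every causal theory thus satisfies
\be
\label{yprop}
0<y\le\frac{Q^2}{r^2},\qquad y'<0 .
\ee
Inserting these in Eq.~\eqref{mprime} gives
\be
\label{mprop}
0<m'<y,\qquad m''<0,\qquad M-m\le\frac{Q^2}{2r},\qquad f\le f_\RN .
\ee
Convexity properties of this kind were used in Refs.~\cite{Abe,Hale,RT26} to study horizons. We shall apply them to light rays.

\section{Effective geometries of the two polarizations}

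Each polarization propagates on the null cone of an inverse metric proportional to $g^{\mu\nu}+\sigma F^{\mu\alpha}F^\nu{}_\alpha$, with a polarization-dependent scalar $\sigma$ \cite{Boillat,Novello,SPL}. For radial fields, the second term is proportional to $g^{\mu\nu}$ on the $(t,r)$ plane and on the sphere separately. Up to a conformal factor,
\be
\label{eff}
ds^2_{\rm eff}=-f\,dt^2+\frac{dr^2}{f}+\frac{r^2}{v(r)^2}\,d\Omega^2 .
\ee
Here $v$ is the speed of a tangential ray measured by a static observer. In a causal theory $0<v\le1$ and $v_\infty\equiv v(\infty)=1$.

The speeds are easily found on a magnetic background when $\cL_P=0$ at $P=0$. Linearizing the constitutive relations gives a uniaxial medium with
\be
\epsilon_\perp=\mu_\perp^{-1}=\cL_S=\frac{W_x}{x},\qquad
\mu_\parallel^{-1}=\cL_S-B^2\cL_{SS}=W_{xx},\qquad
\epsilon_\parallel=\cL_S+B^2\cL_{PP}.
\ee
Its two modes obey $\omega^2=k_\parallel^2+v^2k_\perp^2$, with $v_1^2=\mu_\perp/\mu_\parallel$ and $v_2^2=\epsilon_\perp/\epsilon_\parallel$. In particular,
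\be
\label{v1}
v_1^2=\frac{xW_{xx}}{W_x}=-\frac12\frac{d\ln y}{d\ln r}.
\ee
Mode 1 is the one studied in Ref.~\cite{FC}.

A theory is duality invariant, or \emph{self-dual}, if $\mathbf D\cdot\mathbf H=\mathbf E\cdot\mathbf B$ \cite{GR}, that is,
\be
P(\cL_S^2-\cL_P^2-1)=2S\cL_S\cL_P .
\ee
Maxwell and Born--Infeld electrodynamics are examples. On a magnetic background this identity gives $\cL_P=0$, and its $P$ derivative gives $\cL_S\,\epsilon_\parallel=1$. Hence
\be
\label{v2}
v_2=\frac{W_x}{x}=\frac{r^2y}{Q^2},\qquad \frac{d\ln v_2}{d\ln r}=2(1-v_1^2).
\ee
A duality rotation maps a dyonic solution to a magnetic one with the same $Q$, metric and characteristics. In self-dual theories, Eqs.~\eqref{v1} and \eqref{v2} therefore hold for all charges.

Our examples rest on a converse due to Russo and Townsend \cite{RT24,RT26}. Every function $\mathfrak h(z)$ with $\mathfrak h(0)=0$ and
\be
0<\mathfrak h_z\le1,\qquad \mathfrak h_{zz}\le0,\qquad \mathfrak h_z+2z\mathfrak h_{zz}>0
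\ee
defines a self-dual theory without superluminal propagation, for which $W(x)=\mathfrak h(x^2/2)$. In our variables these conditions say $0<v_1\le1$ and $0<v_2\le1$. In all the examples below $\mathfrak h$ is analytic at $z=0$ and equals $z+O(z^3)$, which ensures the Maxwell limit. We shall use two facts.
\begin{itemize}
\item A smooth profile $v_1(r)\in(0,1]$ may be prescribed freely in the strong-field region. Integrating Eq.~\eqref{v1}, with $r^2y\to Q^2$ at infinity, produces a causal self-dual theory that realizes it.
\item In a causal self-dual theory, $v_2$ is not free. It is fixed by the same function $y$ that determines the metric, and it is nondecreasing in $r$.
\end{itemize}

\section{Null geodesics and the horizon--photon sphere--shadow inequality}

A null geodesic of Eq.~\eqref{eff} with unit energy and angular momentum $b$ satisfies $\dot r^2=1-b^2fv^2/r^2$. Rays from infinity are captured when $b<b_c$, where $b_c^{-2}=\max(fv^2/r^2)$. As in Ref.~\cite{FC}, we set $\Rsh=v_\infty b_c$, which is simply $b_c$ in a causal theory. Thus
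\be
\label{V}
\Rsh^{-2}=\max_{r>r_+}V(r),\qquad V=\frac{fw}{r^2},\qquad w=\frac{v^2}{v_\infty^2}.
\ee
Photon spheres are the critical points of $V$, and $\rph$ denotes one at which the maximum is attained. Both $r_+$ and $\rph$ are areal radii of the spacetime metric, so they do not depend on the conformal factor omitted from Eq.~\eqref{eff}.

\subsection{A criterion for the complete chain}

Consider the following conditions on $r>r_+$, without assuming causality:
\begin{itemize}
\item[(a)] $m'\ge0$ and $m''\le0$;
\item[(b)] $w>0$ and $w'\ge0$;
\item[(c)] $(w/m^2)'\le0$ wherever $f\ge1/3$.
\end{itemize}
\emph{Conditions (a) and (b) imply the first link of Eq.~\eqref{chain}. Together with (c), they imply the complete chain.}

By (a), $r^2f'/2=m-rm'$ is nondecreasing, and it is nonnegative at $r_+$. If it vanished at some $r>r_+$, then $f$ would vanish on $[r_+,r]$. Hence $f'>0$ and $1-2m'=f+rf'>0$ outside the horizon. Following Ref.~\cite{YangLu}, we use concavity in the form $m\ge r_+/2+(r-r_+)m'$ to obtain
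\be
N\le\left(r-\tfrac32r_+\right)(1-2m').
\ee
At a photon sphere, $V'=0$ and (b) require $N\ge0$. Therefore $\rph\ge3r_+/2$.

For the other two links, we eliminate $r=2m/(1-f)$ and write
\be
\label{factor}
V=\frac{f(1-f)^2}{4}\,\frac{w}{m^2}.
\ee
The first factor has its maximum $1/27$ at $f=1/3$. Where $f>1/3$, it has a negative derivative and the second factor is nonincreasing. Thus $f(\rph)\le1/3$. Since $w\le1$, we find $\Rsh^2=\rph^2/(fw)\ge3\rph^2$. Finally, (c) gives $w/m^2\ge1/M^2$ on the sphere where $f=1/3$. There $V\ge1/(27M^2)$, so $\Rsh\le3\sqrt3M$.

Condition (c) reads $v'/v\le m'/m$. The chain survives if, on approaching the BH, the speed of light decreases no faster than the enclosed mass.

\subsection{The NLED-Bardeen and NLED-Hayward black holes}

For the Bardeen BH \cite{Bardeen} with $g\neq0$, put $s=g^2/(r^2+g^2)$, which decreases with $r$. Equation~\eqref{v1} reproduces the effective metric of Ref.~\cite{FC}:
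\be
m=M(1-s)^{3/2},\qquad v_\infty^2=\frac32,\qquad w=1-\frac73s,\qquad (1-f)^2=\frac{4M^2}{g^2}\,s(1-s)^2 .
\ee
A horizon exists for $g^2\le16M^2/27$, and $s\le1/3$ outside it. Condition (b) is then evident. Condition (a) holds because $m'\propto r^2(r^2+g^2)^{-5/2}$ decreases for $r^2\ge2g^2/3$. For (c), we compute
\be
\label{hs}
\frac{M^2w}{m^2}=\frac{1-7s/3}{(1-s)^3},\qquad
\frac{d}{ds}\left(\frac{M^2w}{m^2}\right)=\frac{2(1-7s)}{3(1-s)^4}.
\ee
Where $f\ge1/3$, we have $s(1-s)^2\le g^2/(9M^2)\le16/243$. The left side increases on $[0,1/3]$ and equals $36/343>16/243$ at $s=1/7$. Hence $s<1/7$, and (c) holds. \emph{The NLED-Bardeen BH satisfies the complete chain \eqref{chain} for every allowed charge, including the extremal one.}

This does not contradict the curves of Ref.~\cite{FC}, where the radii are measured with the metric \eqref{eff} and so equal $r/v$. The first link then becomes $Z\ge1$, where
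\be
Z=\frac{4\rph^2\,w(r_+)}{9r_+^2\,w(\rph)} .
\ee
Our results give $\rph^2/w(\rph)=f(\rph)\Rsh^2\le9M^2$, so $Z$ is at most the value of $M^2w/m^2$ at the horizon. By Eq.~\eqref{hs}, $Z\le80/81$ whenever $|g|\ge3M/4$, for which $s(r_+)\ge1/4$. At extremality $Z\le3/4$. This proves the violation found in Ref.~\cite{FC} and traces it to the factor $w(r_+)/w(\rph)$. Multiplying Eq.~\eqref{eff} by $v^2$ removes this factor without changing any light ray.

A violation that no conformal rescaling can remove occurs for the Hayward BH \cite{Hayward}, regarded as a magnetic NLED solution \cite{FanWang}. With $s=g^3/(r^3+g^3)$, one has $s\le1/3$ outside the horizon, $m=M(1-s)$, and $v_1^2=2(1-9s/4)$. Then $w=1-9s/4<(1-s)^2=m^2/M^2$. Equation~\eqref{factor} gives $V<1/(27M^2)$ everywhere, so $\Rsh>3\sqrt3M$ for every $g>0$.

\subsection{The inequalities that survive in causal theories}

Both models above are superluminal at large $r$, and one might hope that causality restores the chain. It does not. \emph{For either polarization of any causal theory,}
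\be
\label{complete}
0<r_+<2M,\qquad \rph>r_+,\qquad \Rsh^2>\frac{\rph^3}{\rph-r_+}.
\ee
\emph{Conversely, the values $(r_+,\rph,\Rsh,M)$ realized by causal theories are dense in this region.}

The inequalities follow from $m'>0$ and $v\le1$, which give $M>r_+/2$ and $V<(1-r_+/r)/r^2$. Minimizing over $\rph$ shows that the bound $\Rsh>3\sqrt3\,r_+/2$, known for geodesics \cite{YangLu,Hod26}, extends to both polarizations.

For the converse, let $(r_+,r_*,R_*,M)$ be a point of the region. The function $\Gamma(r)=r^3/(r-r_+)$ is strictly convex for $r>r_+$. Choose $k>1$ with $k\Gamma(r_*)<R_*^2$, and choose $K\ge1$ so large that
\be
\phi(r)=R_*^2-k\Gamma(r_*)-k\Gamma'(r_*)(r-r_*)+K(r-r_*)^2
\ee
is positive everywhere. The only critical point of $V_0=1/(k\Gamma+\phi)$ is then its maximum $R_*^{-2}$ at $r_*$. The function $w_0=\Gamma V_0$ is smooth on $[r_+,\infty)$, takes values in $(0,1)$, and tends to $1/(k+K)<1/2$. We extend it smoothly to $0<r<r_+$ with values in $(0,1)$.

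For large $a$, let $v_1^2=w_0$ for $r\le a$. Beyond $a$, let $v_1^2$ pass smoothly to $1$ with $d\ln v_1^2/d\ln r\le1$, and then remain there. Set
\be
y(r)=\lambda\exp\left(-2\int_{r_+}^rv_1^2\,\frac{dt}{t}\right),\qquad m(r_+)=\frac{r_+}{2},
\ee
and fix $\lambda>0$ by $m(\infty)=M$. By Section III, this defines a solution of a causal self-dual theory, with $Q^2=\lim r^2y$.

Since $r^2y$ is nondecreasing, Eq.~\eqref{mprime} gives $m'\ge y/2$, so $\int_{r_+}^ay\,dr\le2M-r_+$. On this interval $y/\lambda$ is independent of $a$ and decays more slowly than $1/r$. Therefore $\lambda\to0$ as $a\to\infty$. Because $0<m'\le\lambda$ for $r\ge r_+$, we obtain uniformly
\be
\label{funif}
f=\left(1-\frac{r_+}{r}\right)[1+O(\lambda)],\qquad
\frac{rf'}{f}=\frac{1-2m'}{f}-1=\frac{r_++O(\lambda)\,r}{r-r_+}.
\ee
In particular $r_+$ is the event horizon. For $r\ge a$, these relations and the limit on the slope of $v_1$ give $V'<0$ when $a$ is large. For $r\le a$ they give
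\be
V=V_0\,[1+O(\lambda)],\qquad (r-r_+)\frac{V'}{V}=(r-r_+)\frac{V_0'}{V_0}+O(\lambda).
\ee
The function $(r-r_+)V_0'/V_0$ tends to $1$ at $r_+$ and to $-2$ at infinity, and it vanishes only at $r_*$. Hence every photon sphere of mode 1 tends to $r_*$, and $\Rsh\to R_*$. This proves the converse.

Each link of Eq.~\eqref{chain} can therefore fail in a causal theory, even though causality implies the dominant and strong energy conditions \cite{RTenergy}. The ratios $\rph/r_+$ and $\Rsh/\rph$ can each approach $1$, and $\Rsh/M$ can be arbitrarily small or large. A bound on the shadow in terms of the mass needs further information, which we now supply through the charge.

\section{The smallest shadow at fixed mass and charge}

Let $V_\RN=f_\RN/r^2$, and define
\be
a_0=\begin{cases}\frac12\left(3M+\sqrt{9M^2-8Q^2}\right), & Q^2\le\frac98M^2,\\[1mm]
4Q^2/(3M), & Q^2>\frac98M^2 .\end{cases}
\ee
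In both cases $a_0\ge4Q^2/(3M)$, and $V_\RN$ decreases strictly to zero on $[a_0,\infty)$. In the first case $a_0$ is the outer RN photon sphere. In the second, $V_\RN$ decreases for all $r>0$. The radius $R_{\min}=V_\RN(a_0)^{-1/2}$ is
\be
\label{Rmin}
R_{\min}(M,Q)=\begin{cases}\sqrt{\dfrac{2a_0^3}{a_0-M}}, & Q^2\le\frac98M^2,\\[4mm]
\dfrac{16Q^3}{3M\sqrt{16Q^2-15M^2}}, & Q^2>\frac98M^2 .\end{cases}
\ee
We establish four statements.
\begin{itemize}
\item[(i)] \emph{If $Q^2\le9M^2/8$, then $\Rsh\ge R_{\min}$ for both polarizations in every causal theory.}
\item[(ii)] \emph{If $Q^2>9M^2/8$, then $\Rsh>R_{\min}$ for mode 2 in every causal self-dual theory.}
\item[(iii)] \emph{For every $M,Q>0$ and every $R>R_{\min}$, there are causal self-dual theories with a BH of this mass and charge whose two shadow radii are both arbitrarily close to $R$.}
\item[(iv)] \emph{If $Q^2>9M^2/8$, the shadow of mode 1 can be arbitrarily small at fixed $M$ and $Q$, even in causal self-dual theories.}
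\end{itemize}
Thus $R_{\min}$ cannot be increased, there is no upper bound, and the threshold $9/8$ in (i) is exact.

\subsection{Charges up to the threshold}

For $Q>M$ the RN metric has no horizon and $V_\RN$ is unbounded, so the inequality $f\le f_\RN$ is not enough by itself. We must also locate the maximum of $f/r^2$.

This maximum is attained at some $r_\gamma>r_+$, where $N(r_\gamma)=0$. By Eqs.~\eqref{N} and \eqref{yprop}, $N$ is strictly convex. Since $N(r_+)=-r_+^2f'(r_+)/2\le0$, it follows that $N>0$ for all $r>r_\gamma$. On the other hand, $N-r\to-3M$ at infinity, so
\be
N(r)=r-3M+2\int_r^\infty y\,dt\le r-3M+\frac{2Q^2}{r}.
\ee
The right side vanishes at $a_0$, which forces $r_\gamma\ge a_0$. For either polarization and all $r>r_+$,
\be
V(r)\le\frac{f(r)}{r^2}\le\frac{f(r_\gamma)}{r_\gamma^2}\le V_\RN(r_\gamma)\le V_\RN(a_0).
\ee
This proves (i).

\subsection{Charges above the threshold}

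Consider mode 2 of a causal self-dual theory. Fix $r>r_+$, and write $f$, $y$ and $v=r^2y/Q^2$ for the values at this radius. The function $y(t)$ decreases, while $t^2y(t)$ is nondecreasing by Eq.~\eqref{v2}. Hence $y(t)\ge y\min(1,r^2/t^2)$, and Eq.~\eqref{mprime} gives
\be
2m'(t)\ge\begin{cases}y\,(2-t^2/r^2), & t\le r,\\ y\,r^2/t^2, & t\ge r.\end{cases}
\ee
We insert the first line in $rf=\int_{r_+}^r(1-2m')\,dt$. We integrate the second line to infinity and combine it with Eq.~\eqref{mprop}. The results are
\begin{align}
f&\le\int_{r_+/r}^1(1-2y+y\tau^2)\,d\tau ,\label{inner}\\
1-f+y&\le\frac{2M}{r}\le1-f+\frac{y}{v}.\label{outer}
\end{align}
The existence of a horizon enters through Eq.~\eqref{inner}. There are two cases.

\emph{Case $y\le1/2$.} The integrand in Eq.~\eqref{inner} is positive for $\tau>0$, so $f<1-5y/3$. The left inequality in Eq.~\eqref{outer} then gives $ry<3M/4$. Consequently
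\be
\xi\equiv\frac rv=\frac{Q^2}{ry}>\frac{4Q^2}{3M}=a_0 .
\ee
Multiplying the right inequality in Eq.~\eqref{outer} by $v$ gives $2M/\xi\le v(1-f)+y$. Since $Q^2/\xi^2=yv$, we find
\be
f_\RN(\xi)-f\ge(1-v)(1-f-y)\ge0 .
\ee
Therefore $V(r)=f/\xi^2\le V_\RN(\xi)<V_\RN(a_0)$.

\emph{Case $y>1/2$.} The integrand equals $(1-2y)(1-\tau^2)+(1-y)\tau^2$ and is at most $(1-y)\tau^2$. As $f>0$, we must have $y<1$, and then $f\le(1-y)/3$. The left inequality in Eq.~\eqref{outer} gives $r\le3M/(1+2y)$. Thus
\be
V(r)=\frac{fy^2r^2}{Q^4}\le\frac{3M^2}{Q^4}\,\frac{y^2(1-y)}{(1+2y)^2}\le\frac{3M^2}{32Q^4},
\ee
where the last step uses $(1+2y)^2-32y^2(1-y)=(2y-1)^2(8y+1)$. For $Q^2>9M^2/8$,
\be
\label{Va0}
V_\RN(a_0)=\frac{9M^2}{16Q^4}\left(1-\frac{15M^2}{16Q^2}\right)>\frac{3M^2}{32Q^4}.
\ee
In both cases $V(r)<V_\RN(a_0)$, which proves (ii).

\subsection{Optimality of the bounds}

Fix $M$, $Q$ and $a>a_0$. For even $n\ge4$, consider
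\be
\label{family}
y_n=\frac{Q^2}{(r^{2n}+a^{2n})^{1/n}},\qquad v_1^2=v_2^{\,n}=\frac{r^{2n}}{r^{2n}+a^{2n}} .
\ee
By Section III these define causal self-dual theories; the same formula with $n=2$ gives Born--Infeld theory. We have $2^{-1/n}y_\infty\le y_n\le y_\infty$, where $y_\infty=Q^2/\max(r,a)^2$. The metric function generated by $y_\infty$ is $f_\infty=f_\RN$ for $r\ge a$ and
\be
\label{finf}
f_\infty=1-\frac{2Q^2}{a^2}-\frac{2m_0}{r}+\frac{Q^2r^2}{3a^4}\quad(r\le a),\qquad m_0=M-\frac{4Q^2}{3a}>0 .
\ee
It increases with $r$ everywhere. By Eq.~\eqref{mprime}, $m_n\to m_\infty$ uniformly and $m_n\ge m_\infty\ge m_0$. Hence $f_n<0$ for $r<2m_0$, and each solution has an event horizon.

Outside the horizon, $f_n\le f_\infty$ and $v_1\le v_2\le\min(1,r^2/a^2)$. Both potentials are therefore at most $V_\RN(a)$. For large $n$ the region $r>a$ lies outside the horizon, and there both potentials converge pointwise to $V_\RN(r)$. Both shadow radii thus tend to $V_\RN(a)^{-1/2}$. This takes every value in $(R_{\min},\infty)$ as $a$ varies, which proves (iii).

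For (iv), put $c=1-9M^2/(8Q^2)>0$. Take $a$ close to $a_0$, so that $m_0$ is small and $r_1=4m_0/c<a$. Equation~\eqref{finf} gives $f_\infty>c/2$ for $r\ge r_1$. Fix $n$ so that $f_n>c/3$ there. Now raise $v_1$ smoothly, within an interval of width $\delta$ around $r_1$, so that $v_1(r_1)=1$ and $v_1\le1$. Leave $y$ unchanged at larger radii. The theory remains causal and self-dual. The function $y$ changes by a factor $1+O(\delta)$, so $m$ changes uniformly by $O(\delta)$. For small $\delta$ a horizon persists, and $f>c/4$ for $r\ge r_1$. For mode 1 we then have
\be
\Rsh^2\le\frac{r_1^2}{f(r_1)}<\frac{64m_0^2}{c^3},
\ee
which tends to zero as $a\to a_0$. This proves (iv).

\subsection{Universal bounds for self-dual theories}

We can now eliminate either $Q$ or $M$. On the first branch of Eq.~\eqref{Rmin}, $a_0\ge3M/2$ gives $R_{\min}^2\ge27M^2/2\ge12Q^2$. On the second, Eq.~\eqref{Va0} with $Y=9M^2/(16Q^2)<1/2$ gives
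\be
\frac{M^2}{R_{\min}^2}=\frac{16}{9}Y^2\left(1-\frac53Y\right)\le\frac{64}{675},\qquad
\frac{Q^2}{R_{\min}^2}=Y\left(1-\frac53Y\right)\le\frac{3}{20},
\ee
with equality at $Y=2/5$ and $Y=3/10$, respectively. Mode 2 also satisfies conditions (a) and (b) of Section IV, by Eqs.~\eqref{mprop} and \eqref{v2}. \emph{For mode 2 of every static spherical BH in a causal self-dual theory,}
\be
\label{universal}
\frac32r_+\le\rph<\Rsh,\qquad \Rsh>\frac58\,\bigl(3\sqrt3M\bigr),\qquad \Rsh>\sqrt{\frac{20}{3}}\;Q .
\ee
The last two bounds apply in particular to the larger of the two shadows, and by (iii) their constants are optimal for it. Table~\ref{tab} lists the minimal radius at the distinguished charges.

\begin{table}[h]
\caption{\label{tab}Exact values of the minimal shadow radius. The fourth entry minimizes $R_{\min}/M$, and the fifth minimizes $R_{\min}/Q$.}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{|l|ccccc|}
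\hline
$Q^2/M^2$ & $0$ & $1$ & $9/8$ & $45/32$ & $15/8$\\
\hline
$R_{\min}/M$ & $3\sqrt3$ & $4$ & $\sqrt{27/2}$ & $15\sqrt3/8$ & $5/\sqrt2$\\
\hline
\end{tabular}
\end{table}

The mass bound has no counterpart for spacetime geodesics. In the solutions of Eq.~\eqref{funif}, the geodesic shadow approaches $3\sqrt3\,r_+/2$ with $r_+/M$ as small as we wish, because most of the mass resides in a dilute, extended field. Such a field must be strongly nonlinear, and self-duality then forces mode 2 to travel slowly through it. The field that carries the mass also captures the light.

\section{Conclusion}

We have determined what becomes of the horizon--photon sphere--shadow inequality when light obeys NLED. For the Bardeen BH, we proved the violation observed by Feng and Cui and showed that it belongs to one conformal frame. With spacetime areal radii, the complete chain holds at every charge. The Hayward BH violates the last link in every frame.

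For causal theories, Eq.~\eqref{complete} is the full list of relations among the horizon, photon sphere, shadow and mass. Once the charge is specified, the mass bounds the shadow from below, with no bound from above. The RN value is the minimum for $Q^2\le9M^2/8$ in every causal theory. In self-dual theories, Eq.~\eqref{Rmin} gives the exact infimum of the larger shadow at all charges, and this radius always exceeds $15\sqrt3M/8\approx3.25M$.

These results assume static spherical symmetry and geometrical optics. The theories used to prove optimality are classical, and we make no claim that they have a quantum completion. We have not determined whether the larger shadow remains bounded below for $Q^2>9M^2/8$ when self-duality is dropped. That question and the extension to rotating BHs remain open.

\end{document}
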